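# A short proof of global well-posedness for the planar Gross–Pitaevskii equation with white-noise potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mackowiak proved that the renormalized cubic Gross–Pitaevskii equation with spatial white noise on $\mathbb R^2$ is globally well posed and is the limit of its regularizations. We give a short proof that treats the linear, defocusing and focusing cases together and includes the renormalization. The idea is to estimate the time derivative in a Sobolev space of small negative order instead of $L^2$. The a priori bounds are then uniform in the regularization, and one stability estimate gives these bounds, convergence and uniqueness.

## 1. Introduction

### The theorem

Let $\Lambda=-\Delta+|x|^2$ on $\mathbb R^2$. The Hermite functions $(h_k)_{k\in\mathbb N^2}$ form a real orthonormal basis with $\Lambda h_k=\mu_kh_k$, where $\mu_k=2k_1+2k_2+2$. Let $\mathcal W^{s,q}$ be the space with norm $\|\Lambda^{s/2}f\|_{L^q}$. We write $\mathcal H^s=\mathcal W^{s,2}$ and denote its norm by $\|\cdot\|_s$. Thus $\|\cdot\|_0$ is the $L^2$ norm and $\|f\|_1^2=\|\nabla f\|_0^2+\|xf\|_0^2$. The usual Bessel potential spaces are $W^{s,q}$ and $H^s=W^{s,2}$.

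White noise is $\xi=\sum\xi_kh_k$, with independent standard Gaussians $\xi_k$. Fix $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For $N\in\mathbb N$ put
$$\chi_{k,N}=\chi\Big(\frac{\mu_k}{2N+2}\Big),\qquad Y_N=\sum_k\frac{\chi_{k,N}}{\mu_k}\,\xi_kh_k,\qquad Z_N=|\nabla Y_N|^2-\mathbb E|\nabla Y_N|^2 .$$
We show in Section 3 that $Y_N$ converges to $Y_\infty=Y=\Lambda^{-1}\xi$, and that $Z_N$ converges to a distribution $Z_\infty$, the Wick square of $\nabla Y$. For $N\in\mathbb N\cup\{\infty\}$ set
$$\rho_N=e^{2Y_N},\qquad V_N=|x|^2Y_N+Z_N,\qquad B_N=2\nabla Y_N\cdot\nabla+V_N,$$
and consider, in the sense of distributions,
$$i\partial_tv=(\Lambda-B_N)v-\lambda\rho_N|v|^2v.\tag{$E_N$}$$
Equation $(E_\infty)$ is the renormalized form of $i\partial_tu=(\Lambda-\xi)u-\lambda|u|^2u$ in the variable $v=e^{-Y}u$. The mass and energy are
$$\mathcal M_N(v)=\int\rho_N|v|^2,\qquad \mathcal E_N(v)=\frac12Q_N(v)-\frac12\langle V_Nv,\rho_Nv\rangle-\frac\lambda4\int\rho_N^2|v|^4,$$
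where $Q_N(v)=\int\rho_N(|\nabla v|^2+|xv|^2)$ and $\langle\cdot,\cdot\rangle$ extends the $L^2$ inner product.

**Theorem 1.** *Let $\lambda\in\mathbb R$ and $\ell>0$. Almost surely on the event*
$$\Omega_\ell=\big\{\lambda\ell^2\,\|e^{2Y}\|_{L^\infty}^3\|e^{-2Y}\|_{L^\infty}^2<4\big\}$$
*there is a random integer $N_0$ with the following properties. For every $v_0\in\mathcal H^2$ with $\|v_0\|_0\le\ell$, every $\sigma\in(1,2)$ and every compact interval $I\ni0$:*

*(i) Equation $(E_\infty)$ has a unique solution $v\in C(I;\mathcal H^\sigma)$ with $v(0)=v_0$.*

*(ii) For $N_0\le N<\infty$, the solution $v^N$ of $(E_N)$ with datum $v_0$ is global, and $v^N\to v$ in $C(I;\mathcal H^\sigma)$.*

*(iii) $\mathcal M_\infty(v)$ and $\mathcal E_\infty(v)$ are conserved.*

*The exceptional null set does not depend on $\ell$. If $\lambda\le0$, then $N_0=0$, and almost surely (i)–(iii) hold for all $v_0\in\mathcal H^2$. Moreover:*

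*(iv) If $\lambda=0$, $v_0\in L^{p_0}(\Omega;\mathcal H^2)$ and $1\le p<p_0<\infty$, then $v$ is the unique solution in $L^p(\Omega;C(I;\mathcal H^\sigma))$, and $v^N\to v$ in that space.*

This contains Theorems 1.1, 1.2 and 1.3 of [11]. The event $\Omega_\ell$ is the one used there, since $\|e^{4Y}\|_{L^\infty}=\|e^{2Y}\|_{L^\infty}^2$.

### Previous work

The substitution $u=e^Yv$ is due to Hairer and Labbé [8]. Debussche and Weber [4] used it for the cubic Schrödinger equation on the torus. Following Kato [10], they control spatial derivatives through $\|\partial_tv^N\|_{L^2}$, and they close the estimate with the Brezis–Gallouet inequality [1]. Since $\partial_tv^N(0)$ is unbounded in $L^2$, the resulting bound diverges with $N$ and must be balanced against a rate of convergence. This scheme also underlies [3, 17].

Mackowiak [11] proved the theorem above by this scheme. In that proof the bounds diverge like a power of $N$ with a random exponent. The exponent is made small by partitioning the probability space, and the limit is first taken along dyadic $N$. Uniqueness and the linear case have separate proofs.

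A second approach analyses the limiting operator by paracontrolled calculus. On the torus, it gives global solutions for data in the operator's domain [6]. For the present equation, Mackowiak [12] uses it to prove Strichartz estimates, and deduces local well-posedness below the energy space and global existence of energy solutions. The Wick square in [12] is taken from [11]. Mouzard and Zachhuber [14] treat energy solutions without confinement, again proving uniqueness by paracontrolled Strichartz estimates. The papers [12, 14] cover rougher data and other nonlinearities, which we do not consider.

### What is new

The contribution is the proof. The conservation laws bound the linear propagator on $L^2$ and $\mathcal H^1$, uniformly in $N$. This step is known [4, 11]; see also [13]. By interpolation and duality, the propagator is then uniformly bounded on $\mathcal H^{-\kappa}$ for small $\kappa>0$.

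In $\mathcal H^{-\kappa}$, the sequence $\partial_tv^N(0)$ is bounded. The cubic term is also Lipschitz there, with a constant quadratic in the $L^\infty\cap\mathcal H^1$ norm. The Brezis–Gallouet argument can therefore be run in this space, and it gives the uniform bound
$$\sup_{N\ge N_0}\|v^N(t)\|_\sigma\le\exp\big(Ce^{C|t|}\big),\qquad \sigma<2 .$$
No divergent quantity has to be estimated, and the deterministic argument needs no rate of convergence and no subsequence. We do not construct the limiting operator, and we use neither paracontrolled calculus nor Strichartz estimates.

We also construct the Wick square directly from Mehler's formula, by a short version of the covariance computations in [2, 11]. No result of [2] or [11] is used, and $\chi$ need not be smooth. Section 5 shows that the same proof works under a weaker focusing condition.

## 2. Standard tools

The symbols $\lesssim$ and $c$ refer to deterministic constants that depend only on the exponents. We use the usual Sobolev embeddings, interpolation and duality in the Hilbert scale $\mathcal H^s$, and the following classical facts.

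**(A) Norm equivalence** [5]. For $s\ge0$ and $1<p<\infty$,
$$\|f\|_{\mathcal W^{s,p}}\simeq\|f\|_{W^{s,p}}+\|\langle x\rangle^sf\|_{L^p},\qquad\langle x\rangle=(1+|x|^2)^{1/2}.$$

**(B) Fractional Leibniz rule** [7, Theorem 1.4]. Let $s>0$ and $\frac1p=\frac1{p_1}+\frac1{p_2}=\frac1{p_3}+\frac1{p_4}$, with $p,p_1,p_4\in(1,\infty)$ and $p_2,p_3\in(1,\infty]$. Then
$$\|fg\|_{W^{s,p}}\lesssim\|f\|_{W^{s,p_1}}\|g\|_{L^{p_2}}+\|f\|_{L^{p_3}}\|g\|_{W^{s,p_4}}.$$

**(C) The Ladyzhenskaya and Brezis–Gallouet inequalities** (cf. [1]).
$$\|f\|_{L^4}^4\le\tfrac12\|f\|_0^2\|\nabla f\|_0^2,\qquad \|f\|_{L^\infty}^2\lesssim1+\|f\|_1^2\log(2+\|f\|_{3/2}).$$
For the first, multiply the bounds $|f|^2\le\int_{\mathbb R}|f||\partial_jf|\,dx_j$ for $j=1,2$ and integrate. For the second, split $\int|\hat f|$ at radius $(2+\|f\|_{3/2})^2$ and use Cauchy–Schwarz.

**(D) Gaussian hypercontractivity** [9, Chapter 5]. A polynomial $X$ of degree $n$ in Gaussian variables satisfies $\|X\|_{L^p(\Omega)}\le p^{n/2}\|X\|_{L^2(\Omega)}$ for $p\ge2$. For a field $X(x)$ of such polynomials and $p\ge q\ge2$, Minkowski's inequality then gives
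$$\|X\|_{L^p(\Omega;L^q)}\le p^{n/2}\,\big\|\mathbb E|X|^2\big\|_{L^{q/2}}^{1/2}.$$

**Lemma 2.** *Let $0<\kappa<1$ and $2/\kappa\le q<\infty$. Then*
$$\|fg\|_{\pm\kappa}\lesssim(\|f\|_{L^\infty}+\|f\|_{W^{\kappa,q}})\|g\|_{\pm\kappa},\tag{1}$$
$$\|fg\|_{-\kappa}\lesssim\|f\|_{W^{-\kappa,q}}\|g\|_{H^\kappa}.\tag{2}$$
*With the notation $[f]=\|f\|_{L^\infty}+\|f\|_1$, we also have*
$$\big\||v|^2v-|w|^2w\big\|_{-\kappa}\lesssim([v]^2+[w]^2)\,\|v-w\|_{-\kappa}.\tag{3}$$

*Proof.* Put $\frac1r=\frac12-\frac1q$, so that $H^\kappa\subset L^r$. Estimate (1) with the plus sign follows from (A) and (B) with $(p_1,\dots,p_4)=(q,r,\infty,2)$. The minus sign follows by duality.

With exponents $(2,r,r,2)$, (B) gives $\|g\varphi\|_{W^{\kappa,q'}}\lesssim\|g\|_{H^\kappa}\|\varphi\|_{H^\kappa}$, where $q'$ is conjugate to $q$. By duality, this defines $fg$ and proves (2).

Finally, $H^1\subset W^{\kappa,2/\kappa}$, so (1) gives $\|fg\|_{-\kappa}\lesssim[f]\,\|g\|_{-\kappa}$. Apply this twice to each term of
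$$|v|^2v-|w|^2w=(|v|^2+|w|^2)(v-w)+vw\,\overline{(v-w)}.\qquad\square$$

## 3. The noise

Fix $\kappa\in(0,\frac13]$, and put $\eta=\kappa/5$ and $q=4/\eta$.

**Lemma 3.** *Almost surely, $Y_N$ converges in $\mathcal W^{1-2\eta,q}$ and $Z_N$ converges in $W^{-\kappa,q}$. The variables $\exp(\sup_N\|Y_N\|_{\mathcal W^{1-2\eta,q}})$ and $\sup_N\|Z_N\|_{W^{-\kappa,q}}$ have moments of all orders.*

*Proof.* All the variances will be controlled by one function $R$. Mehler's formula [16] gives $\sum_ke^{-t\mu_k}h_k(x)^2=e^{-|x|^2\tanh t}/(2\pi\sinh2t)$. Hence
$$R(x):=\sum_k\mu_k^{-1-\eta}h_k(x)^2=c\int_0^\infty\frac{t^\eta e^{-|x|^2\tanh t}}{\sinh2t}\,dt,$$
and
$$\|R\|_{L^{q/2}}\lesssim\int_0^\infty\frac{t^\eta(\tanh t)^{-\eta/2}}{\sinh 2t}\,dt<\infty .$$
The identity $\sqrt2\,\partial_jh_k=\sqrt{k_j}\,h_{k-e_j}-\sqrt{k_j+1}\,h_{k+e_j}$ also gives
$$\sum_k\mu_k^{-2-\eta}|\partial_jh_k(x)|^2\lesssim R(x).\tag{4}$$

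Let $M\le N<\infty$, and set
$$a_k=\chi_{k,N}-\chi_{k,M},\qquad b_k=\chi_{k,N}+\chi_{k,M},\qquad\varepsilon=(M+1)^{-\eta/2}.$$
Then $|a_k|\le1$, $|b_k|\le2$, and $a_k=0$ when $\mu_k\le M+1$. Therefore
$$\mathbb E\big|\Lambda^{\frac12-\eta}(Y_N-Y_M)(x)\big|^2=\sum_ka_k^2\mu_k^{-1-2\eta}h_k(x)^2\le\varepsilon^2R(x).\tag{5}$$

Next, $Z_N-Z_M=F_1+F_2$, where $F_j$ is the product $\partial_j(Y_N-Y_M)\,\partial_j(Y_N+Y_M)$ minus its mean. Fix $j$. Wick's formula for four Gaussians gives
$$\mathbb E\,F_j(x)F_j(y)=(\Gamma_{a^2}\Gamma_{b^2}+\Gamma_{ab}^2)(x,y),\qquad\Gamma_m(x,y):=\sum_k\frac{m_k}{\mu_k^2}\,\partial_jh_k(x)\,\partial_jh_k(y).$$
The operator $\partial_j$ maps $\mathcal H^{2-2\eta}$ into $H^{1-2\eta}\subset L^{1/\eta}$. Using this in the variable $y$, and then (4), we get
$$\|\Gamma_m(x,\cdot)\|_{L^{1/\eta}}^2\lesssim\sum_km_k^2\mu_k^{-2-2\eta}|\partial_jh_k(x)|^2\lesssim R(x)\sup_k\big(m_k^2\mu_k^{-\eta}\big).$$
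By Hölder's inequality, $\|\mathbb E\,F_j(x)F_j(\cdot)\|_{L^{1/(2\eta)}}\lesssim\varepsilon R(x)$.

The convolution kernel $G$ of $(1-\Delta)^{-\kappa/2}$ satisfies $0\le G(x)\lesssim|x|^{\kappa-2}e^{-c|x|}$ [15, Chapter V]. Since $\kappa>4\eta$, it belongs to $L^1\cap L^{1/(1-2\eta)}$. Hölder's inequality in $y$ yields
$$\mathbb E|G*F_j(z)|^2=\iint G(z-x)G(z-y)\,\mathbb E\,F_j(x)F_j(y)\,dy\,dx\lesssim\varepsilon\,(G*R)(z),\tag{6}$$
and $G*R\in L^{q/2}$.

Apply (D) to (5) and (6). With constants independent of $p\ge2q$,
$$\|Y_N-Y_M\|_{L^p(\Omega;\mathcal W^{1-2\eta,q})}\lesssim\frac{\sqrt p}{(M+1)^{1/q}},\qquad\|Z_N-Z_M\|_{L^p(\Omega;W^{-\kappa,q})}\lesssim\frac{p}{(M+1)^{1/q}}.$$
So both sequences converge in $L^p(\Omega)$, and these bounds persist for $N=\infty$. Summing their $p$-th powers gives, in the same spatial norms,
$$\mathbb E\sum_M\|Y_\infty-Y_M\|^p\le(c\sqrt p)^p,\qquad\mathbb E\sum_M\|Z_\infty-Z_M\|^p\le(cp)^p.$$
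This proves almost sure convergence. Since $Y_0=Z_0=0$, it also bounds the $L^p(\Omega)$ norms of $\sup_N\|Y_N\|$ and $\sup_N\|Z_N\|$ by $c\sqrt p$ and $cp$ respectively. The exponential moments follow by expanding the exponential series. $\square$

The limits are limits in $\mathcal S'$, so they do not depend on $\kappa$ and agree with those of [11]. Comparing Hermite coefficients gives $Y_\infty=\Lambda^{-1}\xi$. We will use only the following consequence of Lemma 3.

**Corollary 4.** *There is a random variable $K\ge1$, with moments of all orders, such that almost surely, for all $N\le\infty$ and $s\in\{0,\kappa,-\kappa\}$,*
$$\|\rho_N^{\pm1}f\|_s\le K\|f\|_s,\qquad\|V_Nf\|_{-\kappa}\le K\|f\|_1,\qquad\|B_Nf\|_{-\kappa}\le K\|f\|_{1+\kappa}.\tag{7}$$
*The operators $\rho_N^{\pm1},V_N,B_N$ converge to $\rho_\infty^{\pm1},V_\infty,B_\infty$ in the corresponding operator norms. In particular, $\rho_N^{\pm1}\to\rho_\infty^{\pm1}$ in $L^\infty$.*

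*Proof.* We have $\mathcal W^{1-2\eta,q}\subset L^\infty\cap W^{\kappa,q}$. By (1), multiplication by $Y_N$ has norm $\lesssim\|Y_N\|_{\mathcal W^{1-2\eta,q}}$ on $\mathcal H^s$, and it converges in operator norm. Exponentiating this operator proves the claims about $\rho_N^{\pm1}$.

Both $Z_N$ and $\nabla Y_N$ converge in $W^{-\kappa,q}$, so (2) handles $Z_Nf$ and $\nabla Y_N\cdot\nabla f$. For the remaining term, put $\frac1r=\frac12-\frac1q$. Then
$$\int|x|^2|Y_Nfg|\le\|\langle x\rangle^{1-2\eta}Y_N\|_{L^q}\|\langle x\rangle f\|_{L^2}\|\langle x\rangle^{2\eta}g\|_{L^r}\lesssim\|Y_N\|_{\mathcal W^{1-2\eta,q}}\|f\|_1\|g\|_\kappa .$$
Here we used (A) and $\|\Lambda^\eta g\|_{L^r}\lesssim\|g\|_{2\eta+2/q}\le\|g\|_\kappa$. The same bound applies to $Y_N-Y_\infty$. The moments of $K$ come from Lemma 3. $\square$

## 4. Proof of Theorem 1

Fix a realization in $\Omega_\ell$ for which the conclusions of Section 3 hold for every $\kappa\in\{\frac13,\frac14,\dots\}$. Given $\sigma\in(1,2)$, choose such a $\kappa$ with
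$$1+\kappa\le\sigma<2-\kappa .$$
The symmetry $v(t)\mapsto\overline{v(-t)}$ lets us restrict to $t\ge0$. Put
$$\gamma_N=\tfrac14\max(\lambda,0)\,\ell^2\,\|\rho_N\|_{L^\infty}^3\|\rho_N^{-1}\|_{L^\infty}^2,\qquad\gamma=\sqrt{\gamma_\infty}<1.$$
Since $\gamma_N\to\gamma_\infty$, there is a least $N_0$ such that $\gamma_N\le\gamma$ for all $N\ge N_0$. It is measurable and does not depend on $\sigma$, $I$ or $v_0$. If $\lambda\le0$, then $\gamma=0$ and $N_0=0$.

Constants $C$ may depend on $\kappa,\lambda,\gamma,K$ and $\|v_0\|_2$, but never on $N$ or $t$.

### Step 1. The regularized equation

Let $N<\infty$. Direct computation gives
$$\Lambda-B_N=e^{-Y_N}(\Lambda-P_N)e^{Y_N},\qquad P_N=\Lambda Y_N-\mathbb E|\nabla Y_N|^2 .$$
Both $Y_N$ and $P_N$ are real Schwartz functions. Thus $\Lambda-P_N$ is self-adjoint with domain $\mathcal H^2$, and
$$U_N(t)=e^{-Y_N}e^{-it(\Lambda-P_N)}e^{Y_N}$$
is a strongly continuous group on $\mathcal H^s$ for $|s|\le2$. For $u=e^{Y_N}v$, equation $(E_N)$ becomes $i\partial_tu=(\Lambda-P_N)u-\lambda|u|^2u$.

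By (A) and (B), $\mathcal H^2$ is an algebra and $\||u|^2u\|_2\lesssim\|u\|_{L^\infty}^2\|u\|_2$. Picard iteration therefore gives a unique maximal solution
$$v^N\in C([0,T_N);\mathcal H^2)\cap C^1([0,T_N);L^2).$$
By Gronwall's lemma, $T_N<\infty$ forces $\int_0^{T_N}\|v^N\|_{L^\infty}^2\,dt=\infty$.

Integration by parts shows that
$$\mathcal M_N(v)=\|u\|_0^2,\qquad\mathcal E_N(v)=\tfrac12\langle(\Lambda-P_N)u,u\rangle-\tfrac\lambda4\|u\|_{L^4}^4 .$$
These are the usual mass and energy of $u$. At this regularity they can be differentiated in time, and they are conserved.

### Step 2. The energy bound and the linear propagator

Let $N\ge N_0$ and $v=v^N(t)$. Conservation of mass gives
$$\|v\|_0^2\le\|\rho_N\|_{L^\infty}\|\rho_N^{-1}\|_{L^\infty}\|v_0\|_0^2\le K^2\|v_0\|_0^2 .$$
Also $\|v\|_1^2\le\|\rho_N^{-1}\|_{L^\infty}Q_N(v)$. Ladyzhenskaya's inequality therefore gives
$$\frac\lambda2\int\rho_N^2|v|^4\le\gamma_NQ_N(v)\le\gamma\,Q_N(v).\tag{8}$$
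By (7) and $\kappa\le\frac12$, we have $|\langle V_Nv,\rho_Nv\rangle|\le K^2\|v\|_1^{3/2}\|v\|_0^{1/2}$. Conservation of energy now yields
$$(1-\gamma)\|v\|_1^2\le2K\mathcal E_N(v_0)+K^3\|v\|_1^{3/2}\|v\|_0^{1/2}.\tag{9}$$
Since $\mathcal E_N(v_0)\le K^2(\|v_0\|_1^2+|\lambda|\|v_0\|_1^4)$, Young's inequality gives
$$\|v^N(t)\|_1\le C.\tag{10}$$

Now apply the same computation to the linear equation, for which $\gamma=0$ and both $N<\infty$ and the datum are arbitrary. The last term of (9) is at most $\frac34\|v\|_1^2+\frac14K^{12}\|v\|_0^2$. Hence $U_N(t)$ has norm at most $3K^7$ on $\mathcal H^1$. It has norm at most $K$ on $L^2$, and so at most $3K^7$ on $\mathcal H^\kappa$ by interpolation. Its $L^2$ adjoint is $\rho_NU_N(-t)\rho_N^{-1}$. By (7) and duality,
$$\|U_N(t)f\|_{-\kappa}\le3K^9\|f\|_{-\kappa}\qquad(N<\infty,\ t\in\mathbb R).\tag{11}$$

### Step 3. The stability estimate

Let $N<\infty$ and $M\le\infty$. Suppose that $v,w\in C([0,T];\mathcal H^{1+\kappa})$ solve $(E_N)$ and $(E_M)$ respectively. Their difference $d=v-w$ satisfies
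$$i\partial_td=(\Lambda-B_N)d-\lambda\rho_N(|v|^2v-|w|^2w)-g,$$
where
$$g=(B_N-B_M)w+\lambda(\rho_N-\rho_M)|w|^2w .$$
By Corollary 4 and $\mathcal H^1\subset L^6$,
$$\|g\|_{-\kappa}\le\delta_{N,M}\big(\|w\|_{1+\kappa}+\|w\|_1^3\big),\qquad\delta_{N,M}\to0\ \text{ as }\min(N,M)\to\infty.\tag{12}$$
Since $d\in C([0,T];L^2)\cap C^1([0,T];\mathcal H^{-2})$, Duhamel's formula for $U_N$ applies. Estimate it in $\mathcal H^{-\kappa}$ using (11), (7) and (3). Gronwall's lemma gives, for $t\le T$,
$$\|d(t)\|_{-\kappa}\le3K^9\Big(\|d(0)\|_{-\kappa}+\int_0^t\|g\|_{-\kappa}\Big)\exp\Big(c|\lambda|K^{10}\int_0^t\big([v]^2+[w]^2\big)\Big).\tag{13}$$

### Step 4. The uniform bound

Let $N\ge N_0$, $v=v^N$, and $\Phi(t)=\int_0^t[v]^2$ for $t<T_N$. Apply (13) with $M=N$ and $w=v(\cdot+h)$, so that $g=0$. Divide by $h$ and let $h\downarrow0$. Since $v$ is $C^1$ with values in $L^2$, we obtain
$$\|\partial_tv(t)\|_{-\kappa}\le3K^9\,\|\partial_tv(0)\|_{-\kappa}\,e^{C|\lambda|\Phi(t)}.\tag{14}$$

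The equation and (7) give
$$\big|\,\|v\|_{2-\kappa}-\|\partial_tv\|_{-\kappa}\big|\le K\|v\|_{1+\kappa}+c|\lambda|K\|v\|_1^3.\tag{15}$$
In particular, $\|\partial_tv(0)\|_{-\kappa}\le C$. Since $\kappa\le\frac13$,
$$K\|v\|_{1+\kappa}\le K\|v\|_1^{1/2}\|v\|_{2-\kappa}^{1/2}\le\tfrac12\|v\|_{2-\kappa}+\tfrac12K^2\|v\|_1.\tag{16}$$
Combining (14)–(16) with (10) gives $\|v(t)\|_{2-\kappa}\le Ce^{C\Phi(t)}$. By the Brezis–Gallouet inequality and (10),
$$\Phi'=[v]^2\le C\log(2+\|v\|_{2-\kappa})\le C(1+\Phi).$$
Thus $\Phi(t)\le e^{Ct}$. By Step 1, $T_N=\infty$, and
$$\sup_{N\ge N_0}\|v^N(t)\|_{2-\kappa}\le\exp(Ce^{Ct}).\tag{17}$$

When $\lambda=0$, (15) gives $\|\partial_tv(0)\|_{-\kappa}\le2K\|v_0\|_2$, and Step 2 gives $\|v\|_1\le3K^7\|v_0\|_2$. In this case (14)–(16) yield the explicit bound
$$\sup_{N,t}\|v^N(t)\|_{2-\kappa}\le15K^{10}\|v_0\|_2.\tag{18}$$

### Step 5. Conclusion

*Convergence and existence.* Apply (13) to $v=v^N$ and $w=v^M$. Here $d(0)=0$. By (17), the exponential factor is bounded on $I$ uniformly in $N,M\ge N_0$. By (12) and (17), $g\to0$ in $C(I;\mathcal H^{-\kappa})$. So $(v^N)$ is Cauchy in $C(I;\mathcal H^{-\kappa})$. Interpolating with (17), it converges in $C(I;\mathcal H^\sigma)$ to a limit $v$.

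By Corollary 4, the right side of $(E_N)$ at $v^N$ converges in $C(I;\mathcal H^{\sigma-2})$ to the right side of $(E_\infty)$ at $v$. Hence $v$ solves $(E_\infty)$ with $v(0)=v_0$.

*Uniqueness.* Let $w\in C(I;\mathcal H^\sigma)$ be any solution of $(E_\infty)$ with $w(0)=v_0$. Apply (13) to $v^N$ and $w$, with $M=\infty$. As above, $v^N\to w$ in $C(I;\mathcal H^{-\kappa})$. Hence $w=v$.

*Conservation laws.* Corollary 4 shows that $\mathcal M_N(f_N)\to\mathcal M_\infty(f)$ and $\mathcal E_N(f_N)\to\mathcal E_\infty(f)$ whenever $f_N\to f$ in $\mathcal H^1$. The conservation laws of Step 1 therefore pass to the limit.

*Part (iv).* Each $v^N$ is measurable, since it depends continuously on $v_0$ and on finitely many $\xi_k$. By (18), $\|v^N\|_{C(I;\mathcal H^\sigma)}\le15K^{10}\|v_0\|_2$. The right side lies in $L^p(\Omega)$ by Hölder's inequality, because $p<p_0$ and $K$ has all moments. Dominated convergence gives $v^N\to v$ in $L^p(\Omega;C(I;\mathcal H^\sigma))$. Uniqueness in that space follows from pathwise uniqueness. $\blacksquare$

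## 5. A weaker focusing condition

The smallness assumption was used only in (8). It can be replaced by the mass condition familiar from the equation without noise. Let $m_*$ be the largest constant such that
$$\|f\|_{L^4}^4\le\frac2{m_*}\|f\|_0^2\|\nabla f\|_0^2\qquad(f\in H^1).$$
By Weinstein [18], $m_*$ is the mass of the ground state of the cubic equation on $\mathbb R^2$. By (C), $m_*\ge4$.

**Proposition 5.** *Let $\lambda>0$. Almost surely, conclusions (i)–(iii) hold for every $v_0\in\mathcal H^2$ with $\lambda\|e^Yv_0\|_0^2<m_*$, with $N_0$ now allowed to depend on $v_0$.*

The hypothesis of Theorem 1 implies $\lambda\|e^Yv_0\|_0^2<4$, so it implies this one.

*Proof.* Put $\theta=\lambda\mathcal M_\infty(v_0)/m_*<1$, and choose $\varepsilon>0$ with $\gamma:=\theta e^{13\varepsilon}<1$. Choose $N_0$ such that $\|Y_N-Y_{N_0}\|_{L^\infty}\le\varepsilon$ for $N_0\le N\le\infty$.

For $N_0\le N<\infty$, let $v=v^N(t)$ and $f=e^{Y_{N_0}}v$. Conservation of mass gives $\|f\|_0^2\le e^{6\varepsilon}\mathcal M_\infty(v_0)$. Moreover,
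$$\|\nabla f\|_0\le e^\varepsilon Q_N(v)^{1/2}+\|\nabla Y_{N_0}\|_{L^\infty}\|f\|_0 .$$
Therefore
$$\frac\lambda2\int\rho_N^2|v|^4\le\frac\lambda2e^{4\varepsilon}\|f\|_{L^4}^4\le\theta e^{10\varepsilon}\|\nabla f\|_0^2\le\gamma\,Q_N(v)+C',$$
with $C'$ independent of $N$ and $t$. Using this in place of (8) adds $KC'$ to the right side of (9). So (10) still holds, and the rest of the proof is unchanged. $\square$
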